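\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Ex}[Thm]{Example}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbp}{\mathbb{P}}
\newcommand{\bbe}{\mathbb{E}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\cs}{\mathcal{S}}
\newcommand{\ct}{\mathcal{T}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ll}{\underline{L}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\newenvironment{pf}{\par\noindent\textbf{Proof:} }{\hfill$\square$\par\medskip}

\begin{document}
\title{\bfseries On the Symbol and the It\^o Property\\ of Hunt Processes with Killing}
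\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a Hunt process with arbitrary killing on a locally compact subset of $\bbr^d$. Suppose that at each point the difference quotients defining the symbol have, in modulus, a finite lower limit. We show that $X$ is then a semimartingale if and only if it is an It\^o process, and that this happens exactly when the lower limit is integrable along the paths. No Feller property, richness of the generator or local boundedness is required. A semipolar set of points may be ignored, and it suffices to test $d+1$ frequencies, which is optimal. For every Hunt semimartingale we prove that the symbol exists outside a set of potential zero and gives the absolutely continuous part of the characteristics. Finally we give necessary and sufficient conditions for the semimartingale property and for the It\^o property which apply to all Hunt processes.
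\end{abstract}

\section{Introduction}

The purpose of this paper is to decide from the quotients
\[
 p_h(x,\xi)=\frac{1-\bbe^x\big(e^{i\xi'(X_h-x)};\,h<\zeta\big)}{h}\qquad(h\downarrow0)
\]
whether a Markov process $X$ with lifetime $\zeta$ is a semimartingale, and whether it is an It\^o process. Their limit is the symbol of the process.

Schnurr \cite[Theorem 3.9]{S12}, extending work of Schilling \cite{Sch}, proved that a Feller process on an open set is an It\^o process if its killing is predictable and its generator is rich, that is, defined on all test functions. He later admitted general killing \cite[Theorem 2.13, Corollary 2.14]{S20}, starting from a martingale problem with locally bounded coefficients; see also \cite{CFY} and \cite{KS}. The symbol is known to exist for It\^o processes whose coefficients are locally bounded and finely continuous \cite[Theorem 2.18]{S20}. As far as we know these are the most general results of their kind; \cite{RS} is a survey. Each of them assumes either uniform convergence of difference quotients or a martingale property. The pointwise limit appears only as a consequence.

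We argue in the opposite direction, for an arbitrary Hunt process. Let $\rho(x)$ be the largest of the lower limits of the moduli of the quotients at $d+1$ suitable frequencies, and let $\Sigma=\{\rho=\infty\}$. If $\Sigma$ is visited at most countably often, then
\[
 X\text{ is a semimartingale}\iff X\text{ is an It\^o process}\iff \int\rho(X_s)\,ds\text{ is locally finite}.
\]
Rich Feller processes fall under the special case in which $\rho$ is locally bounded. Without any condition on $\Sigma$, the symbol of a Hunt semimartingale exists at almost every time along the path and yields the absolutely continuous part of the characteristics. The singular part is exactly what accumulates while $X$ is in $\Sigma$. When $\Sigma$ is large, two Feller processes can have the same symbol and the same $\rho$ although only one of them is an It\^o process. For the general case we therefore give criteria in terms of $p_h$ itself.

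Several classical ideas enter. Semimartingale functions of a Markov process are characterized through excessive functions in \cite{CJPS} and \cite{BC}. Almost everywhere differentiation of potentials and additive processes goes back to Mokobodzki \cite{Mo}, Airault and F\"ollmer \cite{AF} and Akcoglu and Krengel \cite{AK}; the second assertion of Proposition \ref{prop:drift} is a result of this type. Quotients with stopping times are Dynkin's \cite{Dy}. (They also occur, for continuous processes, in A.~Simpson's work on `stopping derivatives', which we quote from memory.) Our models in real analysis are de la Vall\'ee Poussin's decomposition theorem \cite[Chapter IV]{Saks} and the theorem that an everywhere differentiable function with integrable derivative is absolutely continuous \cite[Theorem 7.21]{Ru}.

The process is always given in advance. We do not discuss whether a prescribed symbol belongs to a process, or to only one.

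Section 2 contains the definitions. In Section 3 we develop a covering argument for stopping times and derive the criterion displayed above. Section 4 treats the existence of the symbol and the criteria for general Hunt processes. In Section 5 we recover the results on rich Feller processes, treat diffusions in Kolmogorov's sense and show that our hypotheses are sharp. Routine facts on characteristics are deferred to the appendix. The main results are Theorems \ref{thm:main}, \ref{thm:symbol} and \ref{thm:general}.

For unexplained notation we refer to \cite{JS}. A prime denotes transposition, $\Var(V)$ is the variation process of $V$, and $\dot V_s$ is the pathwise derivative, which exists for almost every $s$ if $V$ has finite variation. The \emph{drift} of a special semimartingale is the predictable finite variation part of its canonical decomposition. Absolute continuity and singularity refer to Lebesgue measure in time.

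\section{Hunt Processes and General Framework}

Let $E\subseteq\bbr^d$ be locally compact, for instance open or closed, and let $E_\Delta$ be its one-point compactification. Every function on $E$ is given the value $0$ at $\Delta$. This applies in particular to $e_\xi(x):=e^{i\xi'x}$. Throughout, $X$ is a \emph{Hunt process} on $E$ \cite{BG}. Thus $X$ is a normal strong Markov process with Borel transition function and c\`adl\`ag paths in $E_\Delta$, it stays in $\Delta$ from the time $\zeta:=\inf\{t:X_t=\Delta\}$ on, and it is quasi-left continuous: $X_{S_k}\to X_S$ a.s.\ on $\{S<\infty\}$ for stopping times $S_k\uparrow S$. Every c\`adl\`ag Feller process is a Hunt process \cite[Theorem I.9.4]{BG}. We use the augmented natural filtration $(\cf_t)$ and the shifts $\theta_t$. When a starting point $x$ is fixed, the filtration is completed under $\bbp^x$.

Choose compact sets $K_n\uparrow E$, each contained in the relative interior of the next, and put
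\[
 \tau_n:=n\wedge\inf\{t\ge0:X_t\notin K_n\}.
\]
Quasi-left continuity gives $\tau_n\uparrow\zeta$ a.s. For $u\in C_b(E)$ the process $u(X)$ is bounded and right continuous. Since $X$ stays in $K_n$ before $\tau_n$, the stopped process $u(X)^{\tau_n}$ is c\`adl\`ag, and
\begin{equation}\label{qlc}
 u(X_{S_k})\to u(X_S)\quad\text{a.s.\ for stopping times }S_k\uparrow S\le\tau_n.
\end{equation}
If $u(X)^{\tau_n}$ is a semimartingale, it is therefore special and its drift is continuous.

Fix a bounded Borel function $\kappa$ on $\bbr^d$ which has compact support and equals $1$ near $0$. A \emph{quadruple} $(a,\ell,Q,N)$ consists of a number $a\ge0$, a vector $\ell$, a positive semidefinite matrix $Q$ and a L\'evy measure $N$. Its \emph{exponent} is
\[
 \psi(\xi)=a-i\ell'\xi+\tfrac12\xi'Q\xi-\int\big(e^{iy'\xi}-1-iy'\xi\,\kappa(y)\big)\,N(dy).
\]
This formula is a bijection between quadruples and continuous negative definite functions \cite{BF}.

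Put $\widehat X_t:=X_t$ for $t<\zeta$, and $\widehat X_\zeta:=X_{\zeta-}\in E$ if $\zeta=\tau_n$ for some $n$.

\begin{Def}\label{def:semi}
Let $x\in E$. We call $X$ a \emph{semimartingale with killing} under $\bbp^x$ if each $\widehat X^{\tau_n}$ is a $\bbp^x$-semimartingale. Its \emph{characteristics} $(A,B,C,\nu)$ are defined on each $[0,\tau_n]$ as follows: $A$ is the compensator of $1_{\{\zeta\le t\wedge\tau_n\}}$, and $(B,C,\nu)$ are the characteristics of $\widehat X^{\tau_n}$ for the truncation function $y\kappa(y)$. We call $X$ an \emph{It\^o process with killing} under $\bbp^x$ if, in addition,
\begin{equation}\label{ito}
 dA_s=a(X_s)\,ds,\quad dB_s=\ell(X_s)\,ds,\quad dC_s=Q(X_s)\,ds,\quad \nu(ds,dy)=N(X_s,dy)\,ds
\end{equation}
for a quadruple which is a Borel function of the state.
\end{Def}

\emph{Remark:} The process $A$ is the fourth characteristic of \cite{S20}. If $\zeta$ is predictable, then $X_{\zeta-}=\Delta$ on $\{\zeta<\infty\}$. In that case $(\tau_n)$ announces $\zeta$, we have $A=0$, and the definition reduces to that of \cite{S12}.
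\medskip

It is useful to allow stopping times in the difference quotients. Let $\cs^x_\delta$ be the set of stopping times $S\le\delta$ with $\bbe^xS>0$. For such $S$ and $u\in C_b(E)$ set
\[
 L_Su(x):=\frac{\bbe^xu(X_S)-u(x)}{\bbe^xS},\qquad p_S(x,\xi):=-e_{-\xi}(x)\,L_Se_\xi(x).
\]
A limit as $S\to0$ is a limit as $\delta\downarrow0$ which is uniform over $S\in\cs^x_\delta$. Likewise $\liminf_{S\to0}$ stands for $\sup_\delta\inf_{S\in\cs^x_\delta}$. For real $u$ we write $\Ll u(x):=\liminf_{S\to0}L_Su(x)$.

We also fix a finite set $\Xi\subseteq\bbr^d$ which \emph{generates a dense subgroup} of $\bbr^d$. By Kronecker's theorem $d+1$ vectors suffice: take the unit vectors and one vector whose entries, together with $1$, are rationally independent.

\begin{Def}\label{def:symbol}
Let $E_0$ be the set of $x\in E$ for which $p_S(x,\cdot)$ converges locally uniformly as $S\to0$. The limit $p(x,\cdot)$ is the \emph{symbol} of $X$ at $x$. We put $p(x,\cdot):=0$ for $x\notin E_0$. Furthermore
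\[
 \rho(x):=\max_{\xi\in\Xi}\ \liminf_{S\to0}|p_S(x,\xi)|,\qquad \Sigma:=\{x\in E:\rho(x)=\infty\}.
\]
\end{Def}

\emph{Remark:} Constant times $S=h$ give Jacob's formula for the symbol \cite{Ja}. The times $S=h\wedge\sigma$, with $\sigma$ the exit time from a compact neighborhood of $x$, give the formula of \cite{S12,S20}, because $\bbe^x(h\wedge\sigma)/h\to1$. On $E_0$ all these limits exist and agree. On the other hand, $x\notin\Sigma$ as soon as one of these quotients stays bounded along a sequence $h\downarrow0$, which may depend on $x$ and $\xi$. Admitting stopping times thus weakens our hypotheses and strengthens our conclusions.

\begin{Lem}\label{lem:count}
There is a countable family $\ct$ of bounded, strictly positive stopping times of the uncompleted natural filtration with the following property. For $x\in E$ and $S\in\cs^x_\delta$ there are $\vartheta_k\in\ct$ with $\vartheta_k\le2\delta$ and $L_{\vartheta_k}u(x)\to L_Su(x)$ for all $u\in C_b(E)$.
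\end{Lem}

\begin{pf}
For rational $r>0$ let $\mathcal G_r$ be the countable algebra generated by the events $\{X_s\in O\}$, where $s\le r$ is rational and $O$ belongs to a countable base of $E$. Let $\ct$ consist of all $\vartheta$ which take finitely many values, all positive and rational, and satisfy $\{\vartheta=r\}\in\mathcal G_r$.

Given $S$, put $S_k:=2^{-k}(\lfloor2^kS\rfloor+1)$. By right continuity $L_{S_k}u(x)\to L_Su(x)$. Each event $\{S_k=r\}$ belongs to $\sigma(\mathcal G_r)$ up to a $\bbp^x$-null set. Choose $\Gamma_r\in\mathcal G_r$, for the finitely many values $r$ of $S_k$, such that $\sum_r\bbp^x(\Gamma_r\triangle\{S_k=r\})\le2^{-k}$. Let $\vartheta_k(\omega)$ be the least $r$ with $\omega\in\Gamma_r$, or the largest value of $S_k$ if there is none. Then $\vartheta_k\in\ct$, $\vartheta_k\le\delta+2^{-k}$ and $\bbp^x(\vartheta_k\ne S_k)\le2^{-k}$. Discarding finitely many $k$ gives the claim.
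\end{pf}

Consequently all limits as $S\to0$ may be taken along $\ct$. This shows that $\Ll u$, $\rho$, $\Sigma$, $E_0$ and $p$ are Borel. Each $p_S(x,\cdot)$ is a nonnegative constant plus a compound Poisson exponent, so $p(x,\cdot)$ is continuous and negative definite. Its quadruple is Borel in $x$. Indeed $a(x)=p(x,0)$, and for a test function $f(y)=\int e^{iy'\xi}\hat f(\xi)\,d\xi$ the integral $-\int p(x,\xi)\hat f(\xi)\,d\xi$ is Borel in $x$. It equals $\int f(y)N(x,dy)$ if $f$ vanishes near $0$. Taking $f$ linear or quadratic near $0$ then yields $\ell$ and $Q$.

\section{Hunt Semimartingales}

In this section we fix $x\in E$ and $n$, and write $\bbp=\bbp^x$ and $\tau=\tau_n$. The function $u\in C_b(E)$ is real and $Y:=u(X)$.

Since we assume no uniformity in the starting point, a limit as $S\to0$ cannot be taken under an expectation. Instead we move along the path by steps which are adapted to the current position. Given stopping times $S\le T$, an \emph{advance} of $S$ is a stopping time $S'$ with $S\le S'\le T$ and $\bbp(S'>S)>0$. The first lemma is an instance of the ordering principle of Brezis and Browder \cite{BB}.

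\begin{Lem}\label{lem:exhaust}
Let $R\le T$ be bounded stopping times. Let $Z$ be a measurable process, not necessarily adapted, such that $|Z|$ is dominated on $[0,T]$ by an integrable random variable. Assume that
\begin{itemize}
\item[(a)] $Z_S\le\liminf_kZ_{S_k}$ a.s.\ for stopping times $S_k\uparrow S\le T$;
\item[(b)] every stopping time $S\le T$ with $\bbp(S<T)>0$ has an advance $S'$ with $\bbe Z_{S'}\le\bbe Z_S$.
\end{itemize}
Then $\bbe Z_T\le\bbe Z_R$.
\end{Lem}

\begin{pf}
Let $\mathcal M$ be the set of stopping times $S$ with $R\le S\le T$ and $\bbe Z_S\le\bbe Z_R$. Starting from $S_0=R$, choose $S_{k+1}\in\mathcal M$ with $S_{k+1}\ge S_k$ and
\[
 \bbe S_{k+1}\ge\sup\{\bbe S':S'\in\mathcal M,\ S'\ge S_k\}-2^{-k}.
\]
By (a) and Fatou's lemma, $S:=\lim S_k$ belongs to $\mathcal M$. Any $S'\in\mathcal M$ with $S'\ge S$ satisfies $\bbe S'\le\bbe S+2^{-k}$ for all $k$, so that $S'=S$ a.s. Now (b) forces $S=T$ a.s.
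\end{pf}

The next lemma provides the steps. Its point is that the errors of all steps are paid for by a single increasing process $J$, which is chosen beforehand.

\begin{Lem}\label{lem:step}
Let $T\le\tau$ be a stopping time, $F\subseteq E$ compact, $c\in\bbr$ and $\eps>0$. Let $G$ be a continuous increasing process with $G_0=0$ and $\bbe G_T<\infty$. There is a nonnegative increasing measurable process $J$ with $\bbe J_T\le\eps$ such that every stopping time $S\le T$ with
\[
 \bbp\big(S<T,\ X_S\in F,\ \Ll u(X_S)<c\big)>0
\]
has an advance $S'$ satisfying
\begin{equation}\label{step}
 \bbe\big(Y_{S'}-Y_S-c(S'-S)\big)\le\bbe(J_{S'}-J_S),\qquad \int_S^{S'}1_{\{X_s\notin F\}}\,dG_s\le J_{S'}-J_S .
\end{equation}
\end{Lem}

\begin{pf}
Let $H^\delta_s$ be $1$ if the closure of $\{X_r:(s-\delta)^+\le r\le s\}$ meets $F$, and $0$ otherwise. This process is measurable by right continuity of $X$. We have $H^\delta_s\ge1_F(X_s)$. Moreover $H_s^\delta\to1_F(X_s)$ as $\delta\downarrow0$ at every continuity point of the path, hence for all but countably many $s$. Put
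\[
 \eta_\delta:=|c|\delta+\sup_{0\le r\le\delta}|Y_{T+r}-Y_T|,\qquad
 J_t:=\int_0^t\big(H_s^\delta-1_F(X_s)\big)\,dG_s+\eta_\delta1_{\{t\ge T\}}.
\]
By dominated convergence we can fix $\delta>0$ with $\bbe J_T\le\eps$.

Let $S$ be as in the statement. By Lemma \ref{lem:count} there is a $\vartheta\in\ct$ with $\vartheta\le\delta$ for which
\[
 \Gamma:=\{S<T,\ X_S\in F,\ L_\vartheta u(X_S)<c\}\in\cf_S
\]
has positive probability. The stopping time $S'':=S+1_\Gamma\cdot\vartheta\circ\theta_S$ satisfies
\[
 \bbe\big(Y_{S''}-Y_S-c(S''-S)\big)\le0
\]
by the strong Markov property, and $S':=S''\wedge T$ is an advance of $S$. On $\{S'\ne S''\}$ we have $S<T=S'<S''\le T+\delta$. Hence
\[
 Y_{S'}-cS'\le Y_{S''}-cS''+\eta_\delta1_{\{S<T=S'\}},
\]
which gives the first inequality in \eqref{step}. The second holds because $H^\delta=1$ on $[S,S']$ when $\Gamma$ occurs, and $S'=S$ otherwise.
\end{pf}

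\begin{Prop}\label{prop:drift}
Let $Y^\tau$ be a semimartingale with drift $V$. For every $c\in\bbr$ we have a.s.
\begin{equation}\label{dvp}
 1_{\{\Ll u<c\}}(X_s)\,(dV_s-c\,ds)\le0\quad\text{as a measure on }[0,\tau].
\end{equation}
Moreover, a.s., $\lim_{S\to0}L_Su(X_s)=\dot V_s$ for almost every $s<\tau$.
\end{Prop}

\begin{pf}
Put $W_t:=V_t-c(t\wedge\tau)$ and $T_m:=\tau\wedge\inf\{t:\Var(W)_t\ge m\}$. Then $(Y-V)^{T_m}$ is a bounded martingale, and a.s.\ $T_m=\tau$ for large $m$. Let $F\subseteq\{\Ll u<c\}$ be compact and $I_t:=\int_0^t1_F(X_s)\,dW_s$. Given stopping times $R\le T\le T_m$ and $\eps>0$, take $J$ from Lemma \ref{lem:step} with $G=\Var(W)$.

We apply Lemma \ref{lem:exhaust} to $Z:=I-2J$. Condition (a) holds since $I$ is continuous and $J$ increases. To check (b), let $\bbp(S<T)>0$. If $\bbp(S<T,X_S\in F)=0$, then $S':=T\wedge\inf\{t\ge S:X_t\in F\}$ is an advance, because $F$ is closed, and $I_{S'}=I_S$. Otherwise take $S'$ from Lemma \ref{lem:step}. By optional sampling and \eqref{step},
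\[
 \bbe(I_{S'}-I_S)\le\bbe(W_{S'}-W_S)+\bbe\int_S^{S'}1_{\{X_s\notin F\}}\,dG_s\le2\,\bbe(J_{S'}-J_S).
\]
Thus (b) holds in both cases, and we obtain $\bbe I_T\le\bbe I_R+2\eps$.

As $\eps$, $R$ and $T$ are arbitrary, $I^{T_m}$ is a supermartingale. Being continuous and of finite variation, it is decreasing. The finite Borel measure $D\mapsto\bbe\int_0^{T_m}1_D(X_s)\,dG_s$ is inner regular. We may therefore let $F$ exhaust $\{\Ll u<c\}$ up to a null set of this measure, and then let $m\to\infty$. This proves \eqref{dvp}.

Taking Lebesgue densities in \eqref{dvp} for all rational $c$ gives $\dot V_s\le\Ll u(X_s)$ for almost every $s<\tau$. The same inequality for $-u$ reads $\dot V_s\ge\limsup_{S\to0}L_Su(X_s)$.
\end{pf}

Let $\mathcal U$ be the set of the functions $\pm\operatorname{Re}e_\xi$ and $\pm\operatorname{Im}e_\xi$ with $\xi\in\Xi$. Since $|L_Se_\xi|=|p_S(\cdot,\xi)|$, we have
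\begin{equation}\label{rho}
 \Ll u\le\rho\qquad(u\in\mathcal U).
\end{equation}

\begin{Cor}\label{cor:sing}
Let $X$ be a semimartingale with killing under $\bbp$. Then $\int_0^\tau\rho(X_s)\,ds<\infty$ a.s., and the singular part of the characteristics is their restriction to $\{s:X_s\in\Sigma\}$.
\end{Cor}

\begin{pf}
Let $V^\xi$ be the drift of $e_\xi(X)^\tau$. By Proposition \ref{prop:drift}, $\rho(X_s)=\max_{\xi\in\Xi}|\dot V^\xi_s|$ for almost every $s<\tau$, and this is integrable. In particular $\{s<\tau:X_s\in\Sigma\}$ is a Lebesgue null set.

Let $u\in\mathcal U$. By \eqref{rho} and \eqref{dvp}, applied to $u$ and $-u$, the measure $1_{\{\rho<c\}}(X_s)\,dV_s$ lies between $-c\,ds$ and $c\,ds$ for $c=1,2,\dots$. Hence $1_{E\setminus\Sigma}(X_s)\,dV^\xi_s$ is absolutely continuous for every $\xi\in\Xi$. Lemma \ref{lem:app}(c) with $D=E\setminus\Sigma$ completes the proof.
\end{pf}

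So far the semimartingale property was assumed. We now derive it from a one-sided pointwise condition.

\begin{Prop}\label{prop:suff}
Let $g:=(\Ll u)^+$. Suppose that a.s.\ the set $\{s<\tau:g(X_s)=\infty\}$ is at most countable and $\int_0^\tau g(X_s)\,ds<\infty$. Then $Y^\tau$ is a semimartingale.
\end{Prop}

\begin{pf}
We first construct a majorant of $g$, as in the Vitali--Carath\'eodory theorem. Let $D_k:=\{k-1\le g<k\}$ for $k\ge1$. The measure $\mu(D):=\bbe\int_0^\tau1_D(X_s)\,ds$ is finite, so there are open subsets $O_k\supseteq D_k$ of $E$ with $\mu(O_k\setminus D_k)\le2^{-k}$. The function
\[
 \gamma:=\sum_kk1_{O_k}\le g+1+\sum_kk1_{O_k\setminus D_k}
\]
satisfies $\int_0^\tau\gamma(X_s)\,ds<\infty$ a.s. Write each $O_k$ as a countable union of compact sets and attach the number $k$ to each of them. This yields pairs $(F_j,c_j)$, $j\ge1$, with $F_j$ compact and $\gamma\ge c_j$ on $F_j$. Every $y\in E$ with $g(y)<\infty$ satisfies $y\in F_j$ and $\Ll u(y)<c_j$ for some $j$.

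Put $\widetilde Y_t:=Y_t-\int_0^t\gamma(X_s)\,ds$ for $t\le\tau$, and $T_m:=\tau\wedge\inf\{t:\int_0^t\gamma(X_s)\,ds\ge m\}$. Fix stopping times $R\le T\le T_m$ and $\eps>0$. Let $J^j$ be the process of Lemma \ref{lem:step} for $F_j$, $c_j$, $\eps2^{-j}$ and $G_t=c_jt$.

An optional set whose sections are a.s.\ countable is, up to an evanescent set, a countable union of graphs of stopping times \cite[Theorem VI.33]{De}. Hence there are stopping times $R_k\le T$ whose graphs cover $\{s<T:g(X_s)=\infty\}$. By right continuity choose $\delta_k>0$ such that $\beta_k:=\sup_{0\le r\le\delta_k}|Y_{R_k+r}-Y_{R_k}|$ has expectation at most $\eps2^{-k}$. Set
\[
 J^0_t:=\sum_{k\ge1}\beta_k1_{\{t>R_k\}},\qquad Z:=\widetilde Y-J^0-2\sum_{j\ge1}J^j .
\]
On $[0,T]$ the process $Z$ is dominated by an integrable random variable, and it satisfies condition (a) of Lemma \ref{lem:exhaust} by \eqref{qlc}. To check (b), let $\bbp(S<T)>0$. We distinguish two cases.

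If $\bbp(S=R_k<T)>0$ for some $k$, let $S':=(S+\delta_k)\wedge T$ on this event and $S':=S$ elsewhere. Then $Y_{S'}-Y_S\le J^0_{S'}-J^0_S$, and so $Z_{S'}\le Z_S$.

Otherwise $g(X_S)<\infty$ a.s.\ on $\{S<T\}$, and Lemma \ref{lem:step} provides an advance $S'$ for some pair $(F_j,c_j)$. The second inequality in \eqref{step} gives
\[
 c_j(S'-S)\le\int_S^{S'}\gamma(X_s)\,ds+J^j_{S'}-J^j_S .
\]
Together with the first one this yields $\bbe(\widetilde Y_{S'}-\widetilde Y_S)\le2\,\bbe(J^j_{S'}-J^j_S)$, hence $\bbe Z_{S'}\le\bbe Z_S$.

Lemma \ref{lem:exhaust} now shows $\bbe\widetilde Y_T\le\bbe\widetilde Y_R+3\eps$. Thus $\widetilde Y^{T_m}$ is a c\`adl\`ag supermartingale, and $Y^{T_m}$ is a semimartingale. Since a.s.\ $T_m=\tau$ for large $m$, so is $Y^\tau$.
\end{pf}

We arrive at the first main result.

\begin{Thm}\label{thm:main}
Let $X$ be a Hunt process on $E$ and $x\in E$. Assume that $\{s:X_s\in\Sigma\}$ is $\bbp^x$-a.s.\ at most countable. Then the following are equivalent:
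\begin{itemize}
\item[(i)] $X$ is a semimartingale with killing under $\bbp^x$;
\item[(ii)] $X$ is an It\^o process with killing under $\bbp^x$;
\item[(iii)] $\int_0^{\tau_n}\rho(X_s)\,ds<\infty$ $\bbp^x$-a.s.\ for every $n$.
\end{itemize}
In this case \eqref{ito} holds with the quadruple of the symbol $p$.
\end{Thm}

\begin{pf}
Assume (iii). By \eqref{rho} and Proposition \ref{prop:suff}, $e_\xi(X)^{\tau_n}$ is a semimartingale for all $\xi\in\Xi$ and all $n$. Lemma \ref{lem:app}(a) gives (i).

Assume (i). Corollary \ref{cor:sing} gives (iii). The characteristics are continuous in time by Lemma \ref{lem:app}(b), so they do not charge the countable set $\{s:X_s\in\Sigma\}$. By Corollary \ref{cor:sing} they are absolutely continuous. Their densities are identified as the quadruple of $p$ in Theorem \ref{thm:symbol} below, whose proof does not use the present theorem. This gives (ii) and the last assertion. Finally, (ii) implies (i) by definition.
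\end{pf}

\emph{Remark:} The hypothesis holds for every $x$ if $\Sigma$ is semipolar \cite[Section II.3]{BG}. In particular it holds if the probabilistic symbol of \cite{S12,S20} exists, for then $\Sigma=\emptyset$. So a Hunt semimartingale which has a symbol in that sense is necessarily an It\^o process.

\section{The Symbol of a Hunt Semimartingale}

The existence proofs for the symbol in \cite{S12,S20} use local boundedness and fine continuity to pass to the limit under an expectation. Our second main result needs neither of them, nor the It\^o property. The price is an exceptional set, which is unavoidable by Example \ref{ex:flow}(b).

\begin{Thm}\label{thm:symbol}
Let the Hunt process $X$ be a semimartingale with killing under $\bbp^x$, and let $(a,\ell,Q,N)$ be the quadruple of $p$. Then, $\bbp^x$-a.s., $X_s\in E_0$ for almost every $s<\zeta$, and on every $[0,\tau_n]$ the Lebesgue decomposition of the characteristics is
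\begin{align*}
 dA_s&=a(X_s)\,ds+1_\Sigma(X_s)\,dA_s, & dB_s&=\ell(X_s)\,ds+1_\Sigma(X_s)\,dB_s,\\
 dC_s&=Q(X_s)\,ds+1_\Sigma(X_s)\,dC_s, & \nu(ds,dy)&=N(X_s,dy)\,ds+1_\Sigma(X_s)\,\nu(ds,dy).
\end{align*}
\end{Thm}

\emph{Remarks:} (a) If $X$ is a semimartingale with killing for every starting point, then $E\setminus E_0$ has potential zero.

(b) Absolute continuity of the characteristics implies \eqref{ito}, with a quadruple which does not depend on the starting point.
\medskip

\begin{pf}
Fix $n$. Take $\Lambda$ and $\psi_s$ from Lemma \ref{lem:app}(b), and let $\lambda_s\ge0$ be a finite, jointly measurable version of $\dot\Lambda_s$. The Lebesgue density of the characteristics is the quadruple with exponent $\varphi_s:=\lambda_s\psi_s$. In view of Corollary \ref{cor:sing} we only have to show that $X_s\in E_0$ and $p(X_s,\cdot)=\varphi_s$ for almost every $(\omega,s)$ with $s<\tau_n$.

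For each fixed $\xi$, Proposition \ref{prop:drift} and \eqref{drift} give
\begin{equation}\label{fixedxi}
 \lim_{S\to0}p_S(X_s,\xi)=-e_{-\xi}(X_s)\dot V^\xi_s=\varphi_s(\xi)
\end{equation}
for almost every such $(\omega,s)$. By Lemma \ref{lem:count} the set of $(\omega,s,\xi)$ for which the limit exists and equals $\varphi_s(\xi)$ is measurable. By Fubini's theorem, for almost every $(\omega,s)$ this is the case for $\xi=0$ and for almost every $\xi$.

Fix such a pair, write $y=X_s(\omega)$ and $\varphi=\varphi_s$, and let $S_k\in\cs^y_{1/k}$ be arbitrary. There are probability measures $\mu_k$ and $\mu$ with characteristic functions
\[
 \exp\big(p_{S_k}(y,0)-p_{S_k}(y,\cdot)\big)\qquad\text{and}\qquad\exp\big(\varphi(0)-\varphi\big).
\]
The former converge to the latter almost everywhere. Fourier inversion and dominated convergence give $\int f\,d\mu_k\to\int f\,d\mu$ for all test functions $f$. As $\mu$ is a probability measure, $\mu_k\to\mu$ weakly. Hence the characteristic functions converge locally uniformly, and so do their continuous logarithms \cite[Lemma 7.7]{Sato}. Since $p_{S_k}(y,0)\to\varphi(0)$, we obtain $p_{S_k}(y,\cdot)\to\varphi$ locally uniformly. The sequence $(S_k)$ was arbitrary, so $y\in E_0$ and $p(y,\cdot)=\varphi$.
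\end{pf}

\begin{Cor}\label{cor:bounded}
For a Hunt process the following are equivalent:
\begin{itemize}
\item[(i)] the function $x\mapsto\sup_{|\xi|\le1}\liminf_{S\to0}|p_S(x,\xi)|$ is locally bounded on $E$;
\item[(ii)] $X$ is an It\^o process with killing under every $\bbp^x$, with a common quadruple for which $a+|\ell|+\tr Q+\int(1\wedge|y|^2)\,N(\cdot,dy)$ is locally bounded.
\end{itemize}
\end{Cor}

\begin{pf}
For a quadruple with exponent $\psi$, the sum in (ii) is comparable to $\sup_{|\xi|\le1}|\psi(\xi)|$, with constants depending only on $d$ and $\kappa$. One inequality follows from Taylor's formula. For the other, integrate $\operatorname{Re}\psi$ over the unit ball to bound the terms with $a$, $Q$ and $N$, and then use $\operatorname{Im}\psi$ to bound $\ell$.

Assume (i), and rescale $\Xi$ so that it lies in the unit ball. Then $\rho$ and $\sup_{|\xi|\le1}|p(\cdot,\xi)|$ are locally bounded, and Theorem \ref{thm:main} gives (ii). Conversely, assume (ii) and let $q(y,\cdot)$ be the exponent of the quadruple at $y$. For $x\in K_n$ and $S=h\wedge\tau_{n+1}$, optional sampling and \eqref{drift} give $|p_S(x,\xi)|\le\sup_{y\in K_{n+1}}|q(y,\xi)|$.
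\end{pf}

It remains to treat processes which visit $\Sigma$ uncountably often. By Example \ref{ex:flow}(d) the functions $p$ and $\rho$ cannot decide the It\^o property in this case. The third main result therefore uses the quotients $p_h$ at constant times $h$. It localizes an idea which, under integrability assumptions, appears in \cite{St} and \cite{Le}.

\begin{Thm}\label{thm:general}
Let $X$ be any Hunt process on $E$ and let $x\in E$. Under $\bbp^x$ the following hold.
\begin{itemize}
\item[(a)] $X$ is a semimartingale with killing if and only if, for all $n$ and $\xi\in\Xi$, the random variables $\int_0^{\tau_n}|p_h(X_s,\xi)|\,ds$, $0<h\le1$, are bounded in probability.
\item[(b)] $X$ is an It\^o process with killing if and only if, for all $n$ and $\xi\in\Xi$,
\[
 \int_0^{\tau_n}|p_h(X_s,\xi)-p(X_s,\xi)|\,ds\to0\quad\text{in probability as }h\downarrow0 .
\]
\end{itemize}
\end{Thm}

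\begin{pf}
Fix $\tau=\tau_n$ and $\xi\in\Xi$. Let $(u,v)$ be the real part or the imaginary part of the pair $(e_\xi,-e_\xi\,p(\cdot,\xi))$, and let $Y=u(X)$. The conditions in (a) and (b) are equivalent to the same conditions for $|L_hu|$ and $|L_hu-v|$, for both choices of $(u,v)$.

We start with necessity. Let $V$ be the drift of $Y^\tau$ and $T:=\tau\wedge\inf\{t:\Var(V)_t\ge m\}$. Note that $\bbp^x(T<\tau)\to0$ as $m\to\infty$. On $\{s<T\}$ the Markov property and optional sampling give
\[
 hL_hu(X_s)=\bbe^x\big(V^T_{s+h}-V^T_s+(Y_{s+h}-Y_T)1_{\{T<s+h\}}\,\big|\,\cf_s\big).
\]
The set of $s$ with $s<T<s+h$ has length at most $h$. Hence, for every real Borel function $w$,
\[
 \bbe^x\int_0^T|L_hu-w|(X_s)\,ds\le\bbe^x\int_0^T\Big|\frac{V^T_{s+h}-V^T_s}{h}-w(X_s)\Big|\,ds+\bbe^x\sup_{0\le r\le h}|Y_{T+r}-Y_T| .
\]
For $w=0$ the right-hand side is at most $m+2$, which proves necessity in (a). In the It\^o case $dV_s=v(X_s)\,ds$ by Theorem \ref{thm:symbol} and \eqref{drift}. For $w=v$ the right-hand side then tends to $0$, by continuity of translations in $L^1(ds)$, right continuity of $Y$ and dominated convergence. This proves necessity in (b).

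For sufficiency put
\[
 u_h(y):=\frac1h\,\bbe^y\int_0^hY_s\,ds,\qquad M^h_t:=u_h(X_t)-\int_0^tL_hu(X_s)\,ds .
\]
Then $|u_h|\le1$ and $u_h\to u$ pointwise. For each bounded stopping time $T$ the strong Markov property yields
\begin{equation}\label{mart}
 \bbe^xM^h_T=\frac1h\,\bbe^x\Big(\int_T^{T+h}Y_s\,ds-\int_0^T(Y_{s+h}-Y_s)\,ds\Big)=u_h(x).
\end{equation}
In particular $(M^h)^T$ is a martingale.

Assume the condition in (a), and let $T_h:=\tau\wedge\inf\{t:\int_0^t|L_hu(X_s)|\,ds\ge m\}$. Let $H$ be an elementary predictable process with deterministic jump times and $|H|\le1$. The elementary integral of $H$ with respect to $(M^h)^{T_h}$ has $L^2$-norm at most $m+2$. Therefore, for $r>0$,
\[
 \bbp^x\big(|(H\bullet u_h(X)^\tau)_\infty|>m+r\big)\le\sup_{0<k\le1}\bbp^x(T_k<\tau)+\frac{(m+2)^2}{r^2}.
\]
The integral on the left is a finite sum, so we may let $h\downarrow0$ and obtain the same bound for $(H\bullet Y^\tau)_\infty$. The bound does not depend on $H$, and it is small if first $m$ and then $r$ is chosen large. By the Bichteler--Dellacherie theorem \cite[Theorem VIII.80]{DM}, $Y^\tau$ is a semimartingale. Now apply Lemma \ref{lem:app}(a).

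Assume the condition in (b). As each $L_hu$ is bounded, $\int_0^\tau|v(X_s)|\,ds<\infty$ a.s. Let $T\le\tau$ be any stopping time with $\int_0^T|v(X_s)|\,ds\le m$, and this time put
\[
 T_h:=T\wedge\inf\Big\{t:\int_0^t|L_hu-v|(X_s)\,ds\ge1\Big\}.
\]
Then $\bbp^x(T_h<T)\to0$. The variables $M^h_{T_h}$ are bounded by $m+2$ and converge in probability to $Y_T-\int_0^Tv(X_s)\,ds$. By \eqref{mart} this limit has expectation $u(x)$. Since $T$ and $m$ are arbitrary, $Y^\tau$ is a semimartingale with drift $\int_0^{\cdot\wedge\tau}v(X_s)\,ds$. By Lemma \ref{lem:app}(a) and (c), with $D=E$, the process $X$ is a semimartingale with killing whose characteristics are absolutely continuous. Theorem \ref{thm:symbol} gives \eqref{ito}.
\end{pf}

\section{Examples and Applications}

\begin{Ex}\label{ex:feller}
Let $X$ be a \emph{rich Feller process} on an open set $E$, with generator $\ca$ and arbitrary killing. Let $\chi\in C_c^\infty(E)$ with $0\le\chi\le1$. Since $|e_\xi-\chi e_\xi|\le1-\chi$ on $E_\Delta$, we have
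\begin{equation}\label{cutoff}
 |L_Se_\xi-L_S(\chi e_\xi)|\le-L_S\chi\qquad\text{on }\{\chi=1\}.
\end{equation}
Dynkin's formula gives $|L_Sf|\le\|\ca f\|_\infty$ for test functions $f$. Hence $\rho$ is locally bounded, and $X$ is an It\^o process with killing by Theorem \ref{thm:main}. For $E=\bbr^d$ this is \cite[Corollary 2.14]{S20}.

Let $q$ be the symbol of $\ca$ and $\sigma$ the exit time from a compact neighborhood of $x$. By Dynkin's formula $L_{h\wedge\sigma}f(x)\to\ca f(x)$ as $h\downarrow0$. If $\chi\uparrow1_E$ with $\chi=1$ near $x$, the integro-differential form of $\ca$ gives $\ca(\chi e_\xi)(x)\to-e_\xi(x)q(x,\xi)$ for every $\xi$. So \eqref{cutoff} yields
\[
 \limsup_{h\downarrow0}|p_{h\wedge\sigma}(x,\xi)-q(x,\xi)|\le q(x,0).
\]
In \cite{S12} it is assumed that $q(\cdot,0)=0$. Then $p=q$ on $E_0$, and we recover \cite[Theorem 3.9]{S12} together with its formula for the characteristics. We also see that fine continuity is not needed in \cite[Theorem 4.3]{S12}.
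\end{Ex}

\begin{Ex}
Let a Hunt process on an open set be a \emph{diffusion in Kolmogorov's sense}: for every $x$ and every small ball $O$ centered at $x$,
\begin{gather*}
 \bbp^x(X_h\notin O)=o(h),\qquad \bbe^x(X_h-x;\,X_h\in O)=h\,b(x)+o(h),\\
 \bbe^x\big((X_h-x)(X_h-x)';\,X_h\in O\big)=h\,c(x)+o(h).
\end{gather*}
We assume no uniformity in $x$ and no regularity of $b$ and $c$. Taylor's formula gives $p_h(x,\xi)\to-ib(x)'\xi+\frac12\xi'c(x)\xi$, so $\Sigma=\emptyset$. By Theorems \ref{thm:main} and \ref{thm:symbol}, $X$ is a semimartingale with killing if and only if $\int_0^{\tau_n}(|b|+\tr c)(X_s)\,ds<\infty$ a.s.\ for all $n$. In this case $A=0$ and $\nu=0$. The paths are then continuous, and up to $\zeta$ the process is a weak solution of $dX=b(X)\,dt+c(X)^{1/2}\,dW$ with a Brownian motion $W$.
\end{Ex}

\begin{Ex}\label{ex:flow}
\emph{Deterministic flows}, as studied in \cite{Sdet}, show the limits of our results. For a continuous function $f:\bbr\to\bbr$,
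\[
 X_t=\big(x_1+t,\ x_2+f(x_1+t)-f(x_1)\big)
\]
defines a Feller process on $\bbr^2$. It is a semimartingale for all starting points if and only if $f$ is locally of finite variation, and an It\^o process if and only if $f$ is locally absolutely continuous. Stopping times are a.s.\ constant, and
\[
 p_h(x,\xi)=-i\,(1+o(1))\Big(\xi_1+\xi_2\frac{f(x_1+h)-f(x_1)}{h}\Big).
\]

(a) For $f(r)=r^2\sin(r^{-2})$, $f(0)=0$, the symbol exists everywhere, but $X$ started at $0$ is not a semimartingale. Condition (iii) of Theorem \ref{thm:main} is therefore not automatic.

(b) For $f(r)=r\sin\log|r|$, $f(0)=0$, the function $\rho$ is bounded and $X$ is an It\^o process with bounded coefficients. It is not rich, and the symbol does not exist on $\{x_1=0\}$.

(c) Let $P\subseteq\bbr$ be an uncountable compact Lebesgue null set; every uncountable Borel set contains one. Let $f_1$ be the distribution function of an atomless probability measure on $P$. For $f=f_1$ the function $\rho$ is bounded outside $P\times\bbr$. If $x_1<\min P$, then (i) and (iii) of Theorem \ref{thm:main} hold while (ii) fails. So no uncountable Borel set of exceptional times can be allowed in that theorem.

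(d) Choose continuous functions $\phi_k$ with $1_P\le\phi_k\le1$ and $\int\phi_k\le2^{-k}$ which vanish at distance $1/k$ or more from $P$. Put $f_0(r):=\int_0^r\sum_k\phi_k(t)\,dt$. The functions $f_0$ and $f_0+f_1$ have the same finite derivative outside $P$, and both have derivative $+\infty$ on $P$. The two processes thus have the same $E_0$, $p$, $\rho$ and $\Sigma$. Only the first is an It\^o process.
\end{Ex}

\begin{Ex}
The \emph{condition on the frequencies} is necessary. Suppose that $\Xi$ does not generate a dense subgroup, as is always the case if it has at most $d$ elements. Then there is a $z\ne0$ with $\xi'z\in2\pi\mathbb Z$ for all $\xi\in\Xi$. Let $f$ be continuous, increasing and singular with $f(r+1)=f(r)+1$, and let $\Pi$ be a standard Poisson process. Then
\[
 X_t=x+\big(t+\Pi_{f(r+t)-f(r)}\big)z,\qquad r=x'z/|z|^2,
\]
is a Feller process on $\bbr^d$; the Markov property holds because jumps change $r$ by integers. For $\xi\in\Xi$ we have $p_S(x,\xi)\to-i\xi'z$, so $\rho$ is bounded. But the compensator of the jumps is singular, and $X$ is not an It\^o process.
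\end{Ex}

\begin{Ex}
Both parts of the \emph{Hunt property} are needed. The process $X_t=x+t+1_{\{x<0\le x+t\}}$ on $\bbr$ is c\`adl\`ag and strong Markov, but not quasi-left continuous. Its symbol is $-i\xi$ everywhere. For $x<0$ it jumps at a fixed time, so it is not an It\^o process.

Next take reflected Brownian motion on $[0,\infty[$, but let the process started at $0$ stay there. This is a continuous Markov process which is not strong Markov. The quotients $p_h(x,\xi)$ tend to $\frac12\xi^21_{\{x>0\}}$, so $\rho$ is bounded. For $x>0$ the drift is the local time at $0$, which is singular.
\end{Ex}

\appendix
\section{Appendix: Characteristics and Exponentials under Killing}

Here we pass between $X$ and the processes $e_\xi(X)$. Parts (a) and (b) adapt \cite[Theorem II.2.42]{JS}; compare the appendix of \cite{S12}. Fix $x$ and $\tau=\tau_n$.

\begin{Lem}\label{lem:app}
(a) If $e_\xi(X)^\tau$ is a semimartingale for all $\xi\in\Xi$, then so is $\widehat X^\tau$.

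(b) Let $\widehat X^\tau$ be a semimartingale. There are a continuous increasing adapted process $\Lambda$ and a predictable quadruple, with exponent $\psi_s$, whose integral with respect to $d\Lambda_s$ is $(A,B,C,\nu)$ on $[0,\tau]$. For every $\xi\in\bbr^d$ the process $e_\xi(X)^\tau$ is a semimartingale with drift
\begin{equation}\label{drift}
 V^\xi_t=-\int_0^{t\wedge\tau}e_\xi(X_s)\,\psi_s(\xi)\,d\Lambda_s .
\end{equation}

(c) In the situation of (b) let $D\subseteq E$ be Borel. If $1_D(X_s)\,dV^\xi_s$ is a.s.\ absolutely continuous for all $\xi\in\Xi$, then so is the restriction of the characteristics to $\{s\le\tau:X_s\in D\}$.
\end{Lem}

\begin{pf}
We use the identity
\begin{equation}\label{kill}
 e_\xi(X)^\tau_t=\exp(i\xi'\widehat X^\tau_t)-e_\xi(X_{\zeta-})1_{\{\zeta\le t\wedge\tau\}},
\end{equation}
in which the last term is adapted and of finite variation.

(a) The set of $\xi$ for which $\exp(i\xi'\widehat X^\tau)$ is a semimartingale is a group, because products and complex conjugates of semimartingales are semimartingales. By \eqref{kill} it contains $\Xi$, so it is dense. For each $m$ it therefore contains a basis of $\bbr^d$ consisting of vectors of length at most $1/m$. Choose $\phi\in C^2(\bbr)$ with $\phi(\sin r)=r$ for $|r|\le1$. For every $\xi$ in this basis, $\xi'\widehat X^\tau=\phi(\sin\xi'\widehat X^\tau)$ strictly before $R_m:=\inf\{t:|\widehat X^\tau_t|>m\}$. Thus $\widehat X^\tau$ agrees with a semimartingale on $[0,R_m[$. Since $R_m\uparrow\infty$, it is a semimartingale \cite[Proposition I.4.25]{JS}.

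(b) The processes $\widehat X^\tau$ and $1_{\{\zeta\le t\wedge\tau\}}=1-1_E(X)^\tau_t$ are quasi-left continuous, as in \eqref{qlc}. Hence $A$ is continuous, and by \cite[Proposition II.2.9]{JS} the triplet $(B,C,\nu)$ has predictable densities with respect to a continuous increasing process. Adding $A$ to that process gives $\Lambda$. By \cite[Theorem II.2.42]{JS} the drift of $\exp(i\xi'\widehat X^\tau)$ is
\[
 -\int_0^{\cdot\wedge\tau}e_\xi(X_{s-})\big(\psi_s(\xi)-\psi_s(0)\big)\,d\Lambda_s .
\]
The process subtracted in \eqref{kill} has compensator $\int_0^{\cdot\wedge\tau}e_\xi(X_{s-})\psi_s(0)\,d\Lambda_s$. As $\Lambda$ is continuous we may replace $X_{s-}$ by $X_s$, and \eqref{drift} follows.

(c) We argue pathwise. Let $\Lambda^\perp$ be the singular part of $\Lambda$. By \eqref{drift} and the hypothesis, $\psi_s$ vanishes on $\Xi$ for $1_D(X_s)\,d\Lambda_s^\perp$-almost every $s\le\tau$. The function $\sqrt{|\psi_s|}$ is continuous, even and subadditive \cite[Section 7]{BF}. For these $s$ its zero set is thus a closed subgroup containing $\Xi$, that is, all of $\bbr^d$. So the quadruple of $\psi_s$ is zero, and the characteristics have no singular part on $\{s:X_s\in D\}$.
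\end{pf}

\end{document}
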